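\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\zb}{{\bar z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Hitchin sections for real projective structures]{Hitchin sections in the hyper-K\"ahler manifolds of real projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

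\begin{abstract}
S.~Heller attached a germ of a hyper-K\"ahler manifold to each grafted projective structure on a compact Riemann surface of genus $g\geq2$. We extend these germs along the entire Hitchin section. For every real projective structure and every holomorphic quadratic differential we construct a real holomorphic section of the Deligne--Hitchin moduli space with normal bundle $\mathcal O(1)^{6g-6}$. These sections form complete complex Lagrangian submanifolds, each diffeomorphic to Teichm\"uller space. Their asymptotic geometry shows that the germs fall into infinitely many classes under circle-equivariant isometry, and that only the uniformization gives Hitchin's metric.
\end{abstract}

\maketitle

\section{Introduction}
A hyper-K\"ahler metric is encoded in its twistor space, a complex manifold fibred over $\C P^1$. Conversely, the real holomorphic sections of this fibration whose normal bundle is a sum of copies of $\mathcal O(1)$ form a hyper-K\"ahler manifold, possibly indefinite and possibly larger than the original one \cite{HKLR}. For the moduli space $\cM_{SD}$ of solutions of the self-duality equations on a compact Riemann surface $\Sigma$ \cite{Hi}, the twistor space is the Deligne--Hitchin moduli space \cite{Si}. Real sections other than the twistor lines were found in \cite{BHR,HH}, in answer to a question of Simpson.

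Heller \cite{He} associated such a section $s_P$ to every projective structure $P$ on $\Sigma$ with Fuchsian monodromy. His main theorem says that some neighbourhood of $s_P$ is hyper-K\"ahler and consists of solutions of the self-duality equations which are singular along curves. The theorem is local: it controls only Higgs bundles near the uniformizing one, and it does not compare the resulting metrics with each other or with Hitchin's. The circle action on the space of sections was studied further in \cite{BeHR,BBHR}. The transversality statement behind Heller's theorem goes back to Faltings \cite{Fa} and is now known in every rank \cite{DW}. Far from the fixed points of the circle action, Heller, Schiemanowski and Weiss \cite{HSW} obtained real sections of large energy by gluing. They need a large Higgs field with a Strebel cylinder, and an antiholomorphic involution of $\Sigma$ which fixes the singular curves.

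Here we prove a global version of Heller's theorem, with no assumption of size or symmetry. Let $P$ be any projective structure on $\Sigma$ with monodromy in $\PSL(2,\R)$, Fuchsian or not, and let $\cM_P$ be the maximal connected hyper-K\"ahler manifold of real sections through $s_P$. We show that $\cM_P$ contains a copy $\cH_P$ of the whole Hitchin section, and that $\cH_P$ is complete. Along $\cH_P$ the singular curves stay smooth and keep their isotopy class. The corresponding harmonic maps identify $\cH_P$ with Teichm\"uller space; when there are no singular curves this is the theorem of Hitchin and Wolf \cite{Hi,Wo}. These statements form Theorem~\ref{MT}. In Theorem~\ref{NI} we use the geometry of $\cH_P$ at infinity to show that the germ of $\cM_P$ at $s_P$, with its circle action, determines $\Sigma$, determines $P$ up to finitely many choices, and occurs in $\cM_{SD}$ only if $P$ is the uniformization. We do not decide whether the $\cM_P$ are pairwise disjoint, see Remark~\ref{last}.

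The difficulty is that the singular curves move. Solutions of the linearized equations therefore have poles, and the usual maximum principle and $L^2$-arguments do not apply to them. We convert these solutions into smooth vector fields and estimate the vector fields in the flat metric of the quadratic differential. This idea comes from the uniqueness proofs for harmonic and minimal diffeomorphisms by Markovi\'c--Mateljevi\'c \cite{MM} and Markovi\'c \cite{Ma}, see also \cite{MS}, which rest on inequalities of Reich--Strebel type and make no use of the curvature of the target. The same computation gives a two-sided differential inequality for the energy, from which we derive existence and completeness.

\section{Background material}
Throughout, $\Sigma$ is a compact Riemann surface of genus $g\geq2$ with a spin bundle $S$. We put $\cB=H^0(\Sigma,K^2)$ and $\|q\|=\int|q|$. Tensors are identified with their coefficients in a holomorphic coordinate $z$, densities are integrated over $\Sigma$, and $\overline V_z$ means $\partial_z\overline V$.

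\subsection{The Deligne--Hitchin moduli space}\label{ss:DH}
We refer to \cite{Si,BHR,He,BBHR} for the following facts. The space $\cM_{DH}\to\C P^1$ is glued from the moduli spaces of stable $\SL(2,\C)$ $\lambda$-connections on $\Sigma$ and on $\bar\Sigma$. Over $\C^*$ its points are pairs $(\lambda,\rho)$, where $\rho$ is the class of an irreducible representation of $\pi_1\Sigma$. The real structure is $\tau(\lambda,\rho)=(-1/\bar\lambda,\bar\rho)$, and $u\in S^1$ acts by $(\lambda,\rho)\mapsto(u\lambda,\rho)$. We write $N$ for the action of $-1$. The fibre over $0$ consists of the stable Higgs bundles. It contains the \emph{Hitchin section}
\[
\sigma(q)=\Bigl(S^{-1}\oplus S,\ -\begin{pmatrix}0&1\\q&0\end{pmatrix}\Bigr),\qquad q\in\cB,
\]
which is a connected component of the fixed point set of $N$.

The normal bundle of any holomorphic section has rank $6g-6$. Its degree is also $6g-6$, because it carries an $\mathcal O(2)$-valued symplectic form. Let $\cR$ be the space of $\tau$-real holomorphic sections, and $\cR^\circ$ the open subset where the normal bundle is $\mathcal O(1)^{6g-6}$. By \cite[Theorem 3.3]{HKLR}, $\cR^\circ$ is a real analytic pseudo-hyper-K\"ahler manifold $(\cR^\circ,G,I,J,IJ)$ of real dimension $12g-12$. The evaluation maps $\ev_\lambda$ are local diffeomorphisms on $\cR^\circ$, and $\ev_0$ is $I$-holomorphic. The pull-back of the Goldman form $\int\tr(\alpha\wedge\beta)$ by $\ev_\lambda$ is a Laurent polynomial in $\lambda$, whose constant term is a fixed non-zero multiple of the K\"ahler form $\omega_I$. The circle acts on $\cR^\circ$ by $I$-holomorphic isometries, and $N$ reverses $J$.

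\subsection{Real projective structures}
The monodromy of a projective structure on a closed surface of genus $g$ is non-elementary, and the monodromy map is a local biholomorphism. On a fixed Riemann surface it is injective. See \cite{Du} for these classical results. Hence the marked projective structures with monodromy in $\PSL(2,\R)$, on the oriented surface underlying $\Sigma$, form a manifold $\cP$ of real dimension $6g-6$. We call them \emph{real}.

If $Y\in\cP$ has developing map $F$ and $w$ is a holomorphic coordinate on $Y$, then
\[t_Y=2\operatorname{Im}F/|F_w|\]
is a smooth real section of $|K_Y|^{-1}$, well defined up to sign. It vanishes transversely along the \emph{real curves} of $Y$. On their complement, $|dw|^2/t_Y^2$ is a complete metric of curvature $-4$.

A multicurve is a possibly empty finite union of disjoint essential simple closed curves, some of which may be parallel. We call it \emph{bounding} if it is zero in $H_1(\Sigma,\mathbb Z/2)$. For $X$ in Teichm\"uller space $\mathcal T$, let $\mathrm{Gr}_{\pi\Gamma}X$ be obtained by grafting an annulus of angle $\pi$ for each component of $\Gamma$. The next statement is known \cite{Fa,Go,Ta,SW}; we recall the argument.

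\begin{proposition}\label{comp}
The connected components of $\cP$ are the sets $\cP_\Gamma=\mathrm{Gr}_{\pi\Gamma}(\mathcal T)$, where $\Gamma$ runs through the isotopy classes of bounding multicurves. A structure lies in $\cP_\Gamma$ if and only if its real curves are isotopic to $\Gamma$. Each $\cP_\Gamma$ contains exactly one structure on the marked Riemann surface $\Sigma$.
\end{proposition}
\begin{proof}
Let $Y\in\cP$. By completeness, the monodromy is faithful on the fundamental group of each component of $\{t_Y\neq0\}$. A contractible real curve would therefore have discs on both sides, which is impossible. So the real curves form a multicurve $\Gamma$, and it bounds $\{t_Y>0\}$. Each real curve lies between two funnels, which together form a sector of angle $\pi$ modulo a dilation. Removing these annuli gives $X$ with $Y=\mathrm{Gr}_{\pi\Gamma}X$.

Conversely, the monodromy of $\mathrm{Gr}_{\pi\Gamma}X$ preserves a circle, and it preserves both complementary discs if $\Gamma$ is bounding. The real curves are then the cores of the inserted annuli. The sets $\cP_\Gamma$ are connected, and the isotopy class of the real curves is locally constant on $\cP$. Finally, the conformal structure of $\mathrm{Gr}_{\pi\Gamma}X$ defines a homeomorphism $\mathcal T\to\mathcal T$ by \cite{Ta,SW}.
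\end{proof}

The structures with Fuchsian monodromy, which are the ones used in \cite{He}, are those for which every curve occurs in $\Gamma$ with even multiplicity \cite{Go}.

\subsection{The Reich--Strebel inequality}
We use the following form, see \cite[Chapter 4]{GL}. Let $f\colon\Sigma\to\Sigma'$ be quasiconformal with Beltrami coefficient $\nu$, and homotopic to a $k$-quasiconformal map. Then every $q\in\cB\setminus\{0\}$ satisfies
\begin{equation}\label{RS}
\|q\|\leq k\int|q|\,\frac{\bigl|1-\nu q/|q|\bigr|^2}{1-|\nu|^2}.
\end{equation}
We also need an infinitesimal counterpart. For a smooth section $V$ of $K^{-1}$ consider the quadratic differential
\[LV=q'V+2qV_z.\]

\begin{lemma}\label{flat}
If $q\neq0$, then $\int|LV|^2/|q|=4\int|q||V_\zb|^2$ and $\int\bar q\,LV/|q|=0$.
\end{lemma}
\begin{proof}
Put $h=V\sqrt q$, so that $h_z=LV/(2\sqrt q)$ and $h_\zb=\sqrt q\,V_\zb$. The $1$-forms $\bar h\,dh$ and $|q|V\,d\zb$ are single valued and bounded on the complement of the zeros of $q$. Apply Stokes' theorem to both.
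\end{proof}

\section{Real holomorphic sections over the Hitchin section}
On the Hitchin section the self-duality equations reduce to a scalar equation. We write it in a form which stays regular along the singular curves, attach a real section to each solution, and compute its normal bundle.

\begin{definition}
A \emph{solution} is a pair $(q,t)$, where $q\in\cB$ and $t$ is a smooth real section of $|K|^{-1}$, taken up to sign, with
\begin{equation}\label{eq}
|t_z|^2-t\,t_{z\zb}=1-|q|^2t^4.
\end{equation}
Its \emph{energy} is $E=\int|q|^2t^2$. The set of solutions is denoted by $\cS$.
\end{definition}

A real projective structure $P$ on $\Sigma$ gives the solution $(0,t_P)$. For the uniformization $P_0$ we write $t_0=t_{P_0}>0$. For any solution, \eqref{eq} shows that $t$ vanishes transversely. Its zero set $\Gamma$ is thus a union of disjoint smooth curves. We put
\[\mu=\bar qt^2,\qquad m=|\mu|^2,\qquad e=\frac{1+m}{t^2},\qquad j=\frac{1-m}{t^2},\qquad T=\frac{t_{zz}}t.\]
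Away from $\Gamma$, equation \eqref{eq} reads
\begin{equation}\label{log}
(\log|t|)_{z\zb}=-j.
\end{equation}

\begin{lemma}\label{basic}
Every solution satisfies $|\mu|<1$ and $|t|\leq t_0$. Moreover, $T$ is smooth across $\Gamma$, and
\begin{equation}\label{Tbar}
T_\zb=q'\mu+2q\mu_z.
\end{equation}
\end{lemma}
\begin{proof}
Where $m>0$ we have $(\log m)_{z\zb}=4(m-1)/t^2$. Hence $m\leq1$, and $\{m=1\}$ is open and closed by the strong maximum principle. This set is empty because $q$ has zeros. At a maximum of $|t|/t_0$, equation \eqref{log} gives $t_0^{-2}\leq j\leq t^{-2}$. Finally, the $z$-derivative of \eqref{eq} is $t\,t_{zz\zb}-t_\zb t_{zz}=m_z$. It shows that $t_{zz}$ vanishes on $\Gamma$, and division by $t^2$ gives \eqref{Tbar}.
\end{proof}

In particular,
\begin{equation}\label{pos}
e-2|q|=(1-|\mu|)^2/t^2>0.
\end{equation}
We call a section $f$ over $\Sigma\setminus\Gamma$ of a bundle on $\Sigma$ \emph{tame} if $t^kf$ extends smoothly to $\Sigma$ for some $k$.

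\begin{lemma}\label{tame}
If $f$ is tame and $\bar\partial f$ extends smoothly, for some smooth $\bar\partial$-operator on $\Sigma$, then $f$ extends smoothly.
\end{lemma}
\begin{proof}
Let $f=h/t^k$ with $h$ smooth and $k\geq1$. Then $t^{k+1}\bar\partial f=t\,\bar\partial h-kh\,\bar\partial t$ vanishes on $\Gamma$. So $h$ vanishes on $\Gamma$, and $k$ can be lowered.
\end{proof}

\subsection{Construction of real sections}
Fix a solution. For $\lambda\in\C^*$ consider the following equations for a local section $\psi$ of $S^{-1}$:
\begin{equation}\label{lax}
\psi_{zz}=(T+\lambda^{-2}q)\psi,\qquad \psi_\zb=\lambda^2(\mu\psi_z-\tfrac12\mu_z\psi).
\end{equation}
They do not depend on the coordinate, since $T$ transforms as a projective connection. Such systems are the classical way to describe a projective structure whose conformal structure is given by a Beltrami coefficient. For $\Gamma=\emptyset$, the projective structures along twistor lines are studied in \cite{SG,ES}. In terms of $F_0=(\psi,\lambda\psi_z)^{\mathsf T}$ the system is
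\begin{equation}\label{mat}
\begin{split}
\partial_zF_0&=\begin{pmatrix}0&\lambda^{-1}\\ \lambda^{-1}q+\lambda T&0\end{pmatrix}F_0,\\
\partial_\zb F_0&=\begin{pmatrix}-\frac12\lambda^2\mu_z&\lambda\mu\\ \lambda\mu q+\lambda^3(\mu T-\frac12\mu_{zz})&\frac12\lambda^2\mu_z\end{pmatrix}F_0.
\end{split}
\end{equation}
Replacing $\psi_z$ by $\psi_z-(\log t_0)_z\psi$ turns this into a family $\nabla^\lambda$ of connections on the fixed bundle $S^{-1}\oplus S$. This change of frame is the identity at $\lambda=0$.

\begin{proposition}\label{sec}
The connections $\nabla^\lambda$ are flat and irreducible. They define a section $s_{q,t}\in\cR$ with $s_{q,t}(0)=\sigma(q)$, and $u\cdot s_{q,t}=s_{u^2q,t}$ for $u\in S^1$.
\end{proposition}
\begin{proof}
With $U=T+\lambda^{-2}q$, flatness is the identity
\[U_\zb=\lambda^2(\mu U_z+2\mu_zU-\tfrac12\mu_{zzz}).\]
In order $\lambda^{-2}$ it says that $q$ is holomorphic, and in order $\lambda^0$ it is \eqref{Tbar}. In order $\lambda^2$ it follows from $(t^2)_{zzz}=4T(t^2)_z+2T_zt^2$, a consequence of $t_{zz}=Tt$. By \eqref{mat}, the associated $\lambda$-connections extend to $\lambda=0$ with value $\sigma(q)$.

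For reality, put $\chi=t\psi_z-t_z\psi$, a section of $\bar S^{-1}$. From \eqref{lax} we obtain
\begin{equation}\label{clutch}
F_\infty:=\begin{pmatrix}\lambda\chi\\ \chi_\zb\end{pmatrix}=\gamma(\lambda)F_0,\qquad
\gamma(\lambda)=\begin{pmatrix}-\lambda t_z&t\\ |q|^2t^3-t_{z\zb}&\lambda^{-1}t_\zb\end{pmatrix},
\end{equation}
and $\det\gamma=-1$ by \eqref{eq}. Using \eqref{eq} again, \eqref{lax} is equivalent to
\begin{equation}\label{sym}
\begin{aligned}
t\psi_z-t_z\psi&=\chi,&\qquad \psi_\zb&=\lambda^2\bar qt\chi,\\
t\chi_\zb-t_\zb\chi&=\psi,& \chi_z&=\lambda^{-2}qt\psi.
\end{aligned}
\end{equation}
This system is invariant under $(\psi,\chi,\lambda)\mapsto(\bar\chi,\bar\psi,-1/\bar\lambda)$. So the monodromies at $\lambda$ and $-1/\bar\lambda$ are complex conjugate.

For $0<|\lambda|\leq1$, the ratio $F$ of two independent solutions of \eqref{lax} satisfies $F_z\neq0$ and $F_\zb=\lambda^2\mu F_z$, in charts of $\C P^1$. As $|\mu|<1$, it is the developing map of a projective structure, so $\nabla^\lambda$ is irreducible. Reality gives irreducibility for $|\lambda|\geq1$, and the holomorphic extension to $\lambda=\infty$. The last claim is read off from \eqref{lax}.
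\end{proof}

The section $s_P:=s_{0,t_P}$ is the grafting section of \cite{He} when $P$ has Fuchsian monodromy.

\subsection{Singular solutions and harmonic diffeomorphisms}
Over $\Sigma\setminus\Gamma$ we can use a third frame,
\begin{equation}\label{mid}
F_1:=\begin{pmatrix}\psi\\ \lambda\chi\end{pmatrix}
=\begin{pmatrix}1&0\\-\lambda t_z&t\end{pmatrix}F_0
=\begin{pmatrix}-\lambda^{-1}t_\zb&t\\1&0\end{pmatrix}F_\infty.
\end{equation}
By \eqref{sym}, in this frame $\nabla^\lambda=\nabla+\lambda^{-1}\varphi\,dz+\lambda\varphi^*d\zb$, where
\begin{equation}\label{sd}
\nabla=d-\begin{pmatrix}\partial\log|t|&0\\0&\bar\partial\log|t|\end{pmatrix},\qquad
\varphi=-\begin{pmatrix}0&t^{-1}\\qt&0\end{pmatrix}.
\end{equation}
The connection $\nabla$ preserves the metric $|F_1|^2/|t|$. Thus $(\nabla,\varphi\,dz)$ solves the self-duality equations on $\Sigma\setminus\Gamma$, and $|\varphi|^2=e$ blows up along $\Gamma$. This persists under deformation, by the argument of \cite[Theorem 4.1]{He}.

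\begin{lemma}\label{near}
Every $s\in\cR$ close to $s_{q,t}$ gives a solution of the self-duality equations on the complement of a union of smooth curves isotopic to $\Gamma$.
\end{lemma}
\begin{proof}
As in \cite{He}, choose lifts of the sections $s$ over a disc of radius larger than $1$, continuously in $s$ for the $C^\infty$-topology. The gauge transformation between a lift and its conjugate then also depends continuously on $s$. At $x\in\Sigma$ it is the clutching function of a bundle $W_{s,x}\to\C P^1$ of degree $0$, with an antilinear lift of the antipodal map. For $s_{q,t}$ this lift is $(a,b)\mapsto(\bar b,-\bar a)$ in the frame $F_1$, so its square is $-1$ for all nearby $s$. Hence $W_{s,x}(-1)$ has a real structure. Its Cauchy--Riemann operator is a real Fredholm operator of index $0$, whose determinant vanishes exactly where $W_{s,x}$ is non-trivial.

For $s_{q,t}$ this operator is equivalent to $F\mapsto\Pi_{\geq0}(\gamma F)$ on functions holomorphic in the disc, where $\Pi_{\geq0}$ discards negative powers of $\lambda$. It is invertible off $\Gamma$ by \eqref{mid}. On $\Gamma$ its kernel is spanned by $(0,1)$ and its cokernel by $(1,0)$, and everywhere it maps $(0,1)$ to $(t,0)$. So the determinant vanishes transversely along $\Gamma$, and its zero set for nearby $s$ is isotopic to $\Gamma$. Where $W_{s,x}$ is trivial, Birkhoff factorization gives the solution \cite[\S3.2]{He}.
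\end{proof}

The harmonic map of \eqref{sd} is a diffeomorphism onto a real projective surface, passing through the ideal boundary along $\Gamma$. For $Y\in\cP$ and an orientation preserving diffeomorphism $f\colon\Sigma\to Y$ compatible with the marking, put $\mu_f=f_\zb/f_z$ and $t_f=t_Y(f)/|f_z|$.

\begin{proposition}\label{harm}
Every solution determines a structure $Y(q,t)\in\cP$, with the monodromy of $\nabla^1$, and a diffeomorphism $f\colon\Sigma\to Y(q,t)$ with $t_f=t$ and
\begin{equation}\label{belt}
\mu_f=\bar q\,t_f^2.
\end{equation}
Conversely, if $f\colon\Sigma\to Y$ satisfies \eqref{belt} for some $q\in\cB$ and $Y\in\cP$, then $(q,t_f)\in\cS$ and $Y=Y(q,t_f)$.
\end{proposition}
\begin{proof}
For $\lambda=1$, the map $\psi\mapsto\bar\chi$ is a real structure on the space of solutions of \eqref{lax} on the universal cover, and it commutes with the monodromy. Take a real basis $\psi_1,\psi_2$. Its Wronskian $W=\psi_2\psi_{1,z}-\psi_1\psi_{2,z}$ is constant, and $tW=-2i\operatorname{Im}(\psi_1\bar\psi_2)$. We may thus assume $W=-i$. Then $F=\psi_1/\psi_2$ is a developing map with real monodromy, $F_\zb=\mu F_z$ and $2\operatorname{Im}F/|F_z|=t$. It defines $Y(q,t)$, with $f$ the identity.

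Conversely, \eqref{belt} says that the metric of $Y$ pulls back to
\begin{equation}\label{pull}
t^{-2}|dz+\mu\,d\zb|^2=q\,dz^2+e\,|dz|^2+\bar q\,d\zb^2,\qquad t=t_f.
\end{equation}
A local diffeomorphism with holomorphic Hopf differential is harmonic. Its Bochner formula \cite{SY}, for a target of curvature $-4$, is \eqref{log}. So \eqref{eq} holds off $\Gamma$, and everywhere by continuity. The structures $f^*Y$ and $Y(q,t_f)$ have the same conformal structure and the same metric off $\Gamma$. Their Schwarzian difference therefore vanishes.
\end{proof}

\subsection{The linearized equations}
The next two lemmas replace the maximum principle.

\begin{lemma}\label{A}
Let $V$ be a smooth section of $K^{-1}$ over $\Sigma$. If $LV+e\overline V_z$ is holomorphic on $\Sigma\setminus\Gamma$, then $V=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{tame} this differential extends to some $p\in\cB$, and $\int pV_\zb=0$. The Cauchy--Schwarz inequality and Lemma~\ref{flat} give
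\[\int e|V_\zb|^2=-\int LV\cdot V_\zb\leq2\int|q||V_\zb|^2,\]
which also holds for $q=0$. By \eqref{pos}, $V$ is holomorphic, so $V=0$.
\end{proof}

\begin{lemma}\label{B}
Let $\varepsilon\in\{0,1\}$, and let $\xi$ be a real function on $\Sigma\setminus\Gamma$ such that $t\xi$ extends smoothly to $\Sigma$ and
\begin{equation}\label{jac}
\xi_{z\zb}=2e\xi+2\varepsilon|q|^2t^2.
\end{equation}
If $\varepsilon=0$, then $\xi=0$. If $\varepsilon=1$, then
\begin{equation}\label{two}
2\int\frac{|q|^2}e\ \leq\ 2\int|q|^2t^2(1+\xi)\ \leq\ \|q\|.
\end{equation}
\end{lemma}
\begin{proof}
The function $\eta=\varepsilon+2\xi$ satisfies $\eta_{z\zb}=2e\eta-2\varepsilon j$. Put
\[V=\frac{\eta_\zb}j=\frac{2t^2\xi_\zb}{1-m},\qquad \nu=\frac{\overline{LV}+4\varepsilon\bar q}{e}.\]
Both are smooth on $\Sigma$, because $t\xi$ and $1/e$ are. (The choice of $V$ is suggested by the passage from maximal surfaces in anti-de Sitter space to minimal Lagrangian maps \cite{KS}.) We claim that on $\Sigma\setminus\Gamma$
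\begin{equation}\label{key}
(e\overline V_z)_\zb=q'\nu+2q\nu_z.
\end{equation}

If $q=0$, then $e\overline V_z=2\xi_{zz}+4(\log|t|)_z\xi_z$, which is holomorphic by \eqref{log} and \eqref{jac}. If $q\neq0$, both sides of \eqref{key} are tensors, so it suffices to work in a coordinate with $q=1$. Put $v=-\log t^2$, $c=\cosh v$ and $s=\sinh v$. Then $e=2c$, $j=2s$ and $v_{z\zb}=4s$. For $U=\overline V=\eta_z/(2s)$, the equation for $\eta$ becomes
\[\frac sc\,(U_\zb+2\varepsilon)+v_\zb U=2\eta.\]
Differentiate with respect to $z$. The terms $v_{z\zb}U$ and $2\eta_z$ cancel, and we are left with
\[\frac sc\,U_{z\zb}+\frac{v_z}{c^2}(U_\zb+2\varepsilon)+v_\zb U_z=0.\]
After multiplication by $s$ this is $(cU_z)_\zb=\bigl((U_\zb+2\varepsilon)/c\bigr)_z$, which is \eqref{key}.

By \eqref{key} and Lemma~\ref{tame}, $e\overline V_z$ is smooth on $\Sigma$. We may therefore multiply \eqref{key} by $V$ and integrate by parts. This gives $\int e|V_\zb|^2=\int\nu\,LV$, that is,
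\[B:=\int e|V_\zb|^2-\int\frac{|LV|^2}e=4\varepsilon\int\frac{\bar q\,LV}e.\]
For $q\neq0$ put $b=1/(2|q|)-1/e$, which is positive by \eqref{pos}. Lemma~\ref{flat} yields
\begin{equation}\label{squares}
B=\int(e-2|q|)|V_\zb|^2+\int b\,|LV|^2.
\end{equation}
For $q=0$ the same holds without the last term. If $\varepsilon=0$, then $B=0$, so $V$ is holomorphic and vanishes. Thus $\xi$ is locally constant, and \eqref{jac} gives $\xi=0$.

Now let $\varepsilon=1$ and $q\neq0$. By Lemma~\ref{flat} and \eqref{squares},
\[B=-4\int b\,\bar q\,LV\leq4\Bigl(\int b|q|^2\Bigr)^{1/2}B^{1/2}.\]
Hence $0\leq B\leq8\|q\|-16\int|q|^2/e$. We have $\eta=\bigl(j+\frac12(jV)_z\bigr)/e$ and
\[\frac{|q|^2t^2}e\,(jV)_z=\frac{\bar q\,LV}e-(|q|^2t^2V)_z;\]
for $q=1$ the latter follows from $t^2(c+s)=1$. Therefore
\[2\int|q|^2t^2(1+\xi)=\int|q|^2t^2(1+\eta)=2\int\frac{|q|^2}e+\frac B8,\]
and \eqref{two} follows.
\end{proof}

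\subsection{Normal bundles}
For the grafting sections, the following is \cite[Theorem 3.10]{He}.

\begin{theorem}\label{normal}
For every solution $(q,t)$, the normal bundle $\mathcal N$ of $s_{q,t}$ is $\mathcal O(1)^{6g-6}$.
\end{theorem}
\begin{proof}
The rank and degree of $\mathcal N$ agree. So it suffices to show that a holomorphic section $n$ of $\mathcal N$ which vanishes at $0$ and $\infty$ is zero.

By stability, the deformation complexes along $s_{q,t}$ have cohomology only in degree one, and this cohomology is $\mathcal N$. Hence $n$ is represented locally in $\lambda$ by holomorphic families of smooth cocycles. Over a disc these can be patched by solving an additive Cousin problem. Apply this to $n/\lambda$ on $|\lambda|<2$ and to $\lambda n$ on $|\lambda|>\frac12$. Writing $d^\lambda$ for the exterior derivative of $\nabla^\lambda$, we get $d^\lambda$-closed trace-free representatives $\alpha_\pm(\lambda)$ of $n$ with
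\begin{align*}
\alpha_+^{1,0}&=O(1),&\alpha_+^{0,1}&=O(\lambda)&&\text{at $0$, in the frame $F_0$},\\
\alpha_-^{1,0}&=O(\lambda^{-1}),&\alpha_-^{0,1}&=O(1)&&\text{at $\infty$, in the frame $F_\infty$}.
\end{align*}
On the annulus, $\alpha_+-\alpha_-=d^\lambda X(\lambda)$ for a unique holomorphic family $X$ of smooth trace-free endomorphisms over $\Sigma$.

Pass to the frame $F_1$ over $\Sigma\setminus\Gamma$. By \eqref{mid} the above orders are unchanged, and $tX$ extends smoothly to $\Sigma$. Split the Laurent series as $X=X_{<0}+X_0+X_{>0}$ and put
\[\alpha=\alpha_+-d^\lambda X_{>0}=\alpha_-+d^\lambda X_{<0}+d^\lambda X_0.\]
The form $\alpha$ has the same orders at $0$ as $\alpha_+$, and $\alpha-d^\lambda X_0$ has the same orders at $\infty$ as $\alpha_-$. By Liouville's theorem,
\[\alpha=\nabla_zX_0\,dz+\lambda[\varphi^*,X_0]\,d\zb.\]
The constant term of $d^\lambda\alpha=0$ is
\begin{equation}\label{X0}
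\nabla_\zb\nabla_zX_0=[\varphi,[\varphi^*,X_0]].
\end{equation}

We claim that $X_0=0$. Since $[\nabla_z,\nabla_\zb]+[\varphi,\varphi^*]=0$, the adjoint $X_0^*$ also solves \eqref{X0}. It is thus enough to treat a hermitian solution
\[X_0=\begin{pmatrix}\xi&w/t\\ \bar w/t&-\xi\end{pmatrix},\]
where $t\xi$ and the section $w$ of $K^{-1}$ are smooth on $\Sigma$. The diagonal part of \eqref{X0} is $\xi_{z\zb}=2e\xi$, so $\xi=0$ by Lemma~\ref{B}. As $|\mu|<1$, we can write $w=V+\mu\overline V$ with $V$ smooth. From \eqref{sd},
\[-\tr(\varphi\nabla_zX_0)=t^{-2}\bar w_z+qt^2(w/t^2)_z=LV+e\overline V_z.\]
The left-hand side is holomorphic by \eqref{X0} and $\nabla_\zb\varphi=0$. So $V=0$ by Lemma~\ref{A}, which proves the claim.

Thus $\alpha=0$, and $\alpha_+=d^\lambda X_{>0}$ on $\Sigma\setminus\Gamma$. In the frame $F_0$ the endomorphism $X_{>0}$ is tame, so it is smooth by Lemma~\ref{tame}. Hence $n$ vanishes on the annulus, and $n=0$.
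\end{proof}

\section{Existence and uniqueness of solutions}
We now determine all solutions of \eqref{eq}. That equation degenerates along $\Gamma$, so we deform solutions by means of the elliptic equation \eqref{belt}.

\subsection{The space of solutions}
\begin{proposition}\label{loc}
The map $Y\colon\cS\to\cP$ is injective with open image, and $(q,t)$ depends smoothly on $Y(q,t)$. For the resulting manifold structure on $\cS$, the projection $\cS\to\cB$ is a local diffeomorphism.
\end{proposition}
\begin{proof}
For injectivity we follow \cite{MM}, using the antiholomorphic energy $E=\int|f_\zb|^2/t_Y(f)^2$, which is finite. Suppose $Y(q_1,t_1)=Y(q_2,t_2)$. The diffeomorphisms of Proposition~\ref{harm} satisfy $f_1=f_2\circ h$ with $h$ isotopic to the identity. Let $\nu$ be the Beltrami coefficient of $h$. The chain rule gives $E_2=\int t_1^{-2}|\mu_1-\nu|^2/(1-|\nu|^2)$. Hence, by \eqref{RS} with $k=1$,
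\[E_2-E_1=\int\frac{e_1|\nu|^2-2\operatorname{Re}(q_1\nu)}{1-|\nu|^2}\geq\int(e_1-2|q_1|)\frac{|\nu|^2}{1-|\nu|^2}\geq0.\]
By symmetry $E_1=E_2$, so $\nu=0$ and $h$ is the identity. The two solutions therefore agree.

Next fix a solution, and realize the nearby points $Y\in\cP$ as a smooth family of structures on the surface. Then
\[(f,q,Y)\longmapsto\bar\mu_f-q\,t_f^2\]
is a smooth map, with $f$ of class $C^{k+1,\alpha}$ and values of class $C^{k,\alpha}$, for any $k\geq1$. Where $t_f\neq0$, it equals $t_f^2$ times the difference of the Hopf differential of $f$ and $q$. Taking the Lie derivative of \eqref{pull}, we find that its derivative in $(f,q)$ is
\[(V,p)\longmapsto t^2(LV+e\overline V_z-p)=(1+m)\overline V_z+2\bar\mu V_z+t^2(q'V-p).\]
Since $1+m>2|\mu|$, this is elliptic in $V$, and homotopic through elliptic operators to $V\mapsto\overline V_z$. The latter has real index $-(6g-6)$. So the derivative has index $0$. It is injective by Lemma~\ref{A}, hence invertible. The implicit function theorem, elliptic regularity and Proposition~\ref{harm} give smooth solutions for all nearby $Y$, depending smoothly on $Y$.

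Finally, let a tangent vector to $\cS$ have $\delta q=0$. Linearizing \eqref{log} shows that $\xi=\delta t/t$ solves \eqref{jac} with $\varepsilon=0$. So $\delta t=0$. The monodromy of $\nabla^1$ is then constant to first order, and the tangent vector is zero. Since $\dim\cS=\dim_\R\cB$, the last claim follows.
\end{proof}

We denote by a dot the derivative along the vector field on $\cS$ with $\dot q=q$. Then $\xi=\dot t/t$ solves \eqref{jac} with $\varepsilon=1$, and the middle term of \eqref{two} is $\dot E$. For $q\neq0$ put
\[\theta=\frac E{\|q\|}=\int\frac{|q|}{\|q\|}\,|\mu|\ \in(0,1).\]
We have $2|q|/e=2|\mu|/(1+|\mu|^2)\geq|\mu|+|\mu|(1-|\mu|)$. So \eqref{two} gives
\begin{equation}\label{mono}
\dot E\leq\|q\|,\qquad \dot\theta\geq\int\frac{|q|}{\|q\|}\,|\mu|(1-|\mu|)>0.
\end{equation}

\subsection{Compactness}
Let $T_0=(t_0)_{zz}/t_0$, which is holomorphic. Write the quadratic differential $T-T_0$ as $Q+Z$, where $Q\in\cB$ and $Z$ is orthogonal to $\cB$ for the hyperbolic metric. By \eqref{Tbar}, $Z_\zb=2(q\mu)_z-q'\mu$. Since $|\mu|<1$, the elliptic estimate for $\bar\partial$ gives
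\begin{equation}\label{Z}
\|Z\|_{L^4}\leq C\|Z_\zb\|_{W^{-1,4}}\leq C'\|q\|,
\end{equation}
with constants depending only on $\Sigma$.

\begin{lemma}\label{cpt}
Let $(q_n,t_n)$ be solutions, and put $r_n=1+\|q_n\|$.
\begin{enumerate}
\item[(a)] If $r_n$ and $\|Q_n\|$ are bounded, a subsequence converges in $\cS$.
\item[(b)] If $\|Q_n\|/r_n\to\infty$, then $r_nt_n^2\to0$ almost everywhere along a subsequence. If all $q_n\neq0$, then $\theta_n\to0$ along this subsequence.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $|t_n|\leq t_0$, and $T_n-T_0$ is bounded in $L^4$. As $\partial_z^2$ is elliptic, $t_{zz}=Tt$ bounds $t_n$ in $W^{2,4}$. Using \eqref{Tbar} and $t_{zz}=Tt$ in turn bounds all derivatives. So a subsequence converges smoothly to a solution, and $Y$ is continuous under smooth convergence.

(b) Put $R_n=\|Q_n\|^{1/2}$. Pass to a subsequence with $Q_n/R_n^2\to Q_\infty\neq0$, such that either $r_n$ is bounded or $q_n/r_n\to q_\infty\neq0$. By Lemma~\ref{basic}, $r_nt_n^2$ is locally uniformly bounded outside a finite set. By \eqref{Z}, $|Z_n/R_n^2|^4\to0$ in $L^1$. Along a further subsequence, the Hardy--Littlewood maximal functions of $|Z_n/R_n^2|^4$ therefore tend to zero almost everywhere.

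Let $x$ be a point where they do, outside the finite set and with $Q_\infty(x)\neq0$. Choose a coordinate centred at $x$ with $Q_\infty(0)=1$, and put $u_n(w)=r_n^{1/2}t_n(w/R_n)$. These functions are uniformly bounded on discs exhausting $\C$. They satisfy
\[(u_n)_{ww}=\hat T_nu_n,\qquad |(u_n)_w|^2-u_n(u_n)_{w\bar w}=r_nR_n^{-2}(1-m_n),\]
where $\hat T_n(w)=R_n^{-2}T_n(w/R_n)\to1$ in $L^4_{loc}$. So they are bounded in $W^{2,4}_{loc}$ and precompact in $C^1_{loc}$. Any limit $u$ is a bounded real function on $\C$ with
\[u_{ww}=u,\qquad |u_w|^2=u\,u_{w\bar w}.\]
By the first equation its Fourier transform is supported in two points. As $u$ is bounded, $u=a\sin(2\operatorname{Im}w+a')$. The second equation gives $a=0$. Thus $r_nt_n(x)^2\to0$. The claim on $\theta_n$ follows by dominated convergence.
\end{proof}

\subsection{Continuation along rays}
\begin{theorem}\label{exist}
Let $\Gamma$ be a bounding multicurve. For every $q\in\cB$ there is exactly one solution $(q,t_\Gamma(q))$ whose zero set is isotopic to $\Gamma$. The map $q\mapsto Y(q,t_\Gamma(q))$ is a diffeomorphism $\cB\to\cP_\Gamma$. The energy $E_\Gamma(q)$ of this solution satisfies
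\begin{equation}\label{asym}
E_\Gamma(q)/\|q\|\longrightarrow1\qquad\text{as }\|q\|\to\infty.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Existence.} Let $P\in\cP_\Gamma$ be the structure on $\Sigma$, and let $q_1\neq0$. Lift the ray $r\mapsto rq_1$ to $\cS$, starting at $(0,t_P)$, on a maximal interval $[0,r_*)$. By \eqref{mono}, $\theta$ is positive and increasing for $r>0$. If $r_*<\infty$, Lemma~\ref{cpt}(b) shows that $Q$ stays bounded as $r\to r_*$. By Lemma~\ref{cpt}(a) the lift then accumulates at a point of $\cS$, and by Proposition~\ref{loc} it extends. So $r_*=\infty$. The lifts of all rays give a smooth right inverse $q\mapsto(q,t_\Gamma(q))$ of the local diffeomorphism $\cS\to\cB$. The isotopy class of the zero set is constant along it.

\emph{Asymptotics.} Consider the solutions over $q=R^2q_1$. Since $\theta<1$, \eqref{mono} provides $R_n\to\infty$ with
\[\int|q_1|\,|\mu_n|(1-|\mu_n|)\to0.\]
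As $\theta$ increases, Lemma~\ref{cpt}(b) and \eqref{Z} show that $(T_n-T_0)/R_n^2$ is bounded in $L^4$. We claim that $|\mu_n|\to1$ in measure.

Suppose not. Then there is a disc $D$, relatively compact in a chart with $q_1=1$, such that along a subsequence the area of $\{|\mu_n|\leq\frac12\}\cap D$ is bounded below. By Fubini's theorem and Chebyshev's inequality we can choose $x_n$ in this set such that, on the disc of radius $1/R_n$ about $x_n$, the mean of $|T_n/R_n^2|^4$ is bounded and the mean of $|\mu_n|(1-|\mu_n|)$ tends to zero. On the unit disc put $u_n(w)=R_nt_n(x_n+w/R_n)$. Then $u_n^2=|\mu_n|<1$, the derivatives $(u_n)_{ww}$ are bounded in $L^4$, and
\[|(u_n)_w|^2-u_n(u_n)_{w\bar w}=1-u_n^4.\]
A subsequence converges in $C^1_{loc}$, and weakly in $W^{2,4}_{loc}$, to a solution $u$ of the same equation. The limit satisfies $u^2(1-u^2)=0$ and $u(0)^2\leq\frac12$, so $u=0$. But $0$ does not solve the equation. This proves the claim.

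By monotonicity, $\theta\to1$ along every ray. Dini's theorem on the unit sphere of $\cB$ gives \eqref{asym}.

\emph{Uniqueness.} Suppose that the marking $\Sigma\to Y(q,t_\Gamma(q))$ is homotopic to a $k$-quasiconformal map. Then \eqref{RS} with $\nu=\mu$ gives
\[\|q\|\leq k\int|q|\frac{1-|\mu|}{1+|\mu|}\leq k\,(1-\theta)\|q\|.\]
By \eqref{asym}, $k\to\infty$ as $\|q\|\to\infty$. So the map $\cB\to\cP_\Gamma$ is proper. It is an injective local diffeomorphism by Proposition~\ref{loc}, hence a diffeomorphism. Any solution with zero set isotopic to $\Gamma$ is mapped into $\cP_\Gamma$ by Proposition~\ref{comp}. Since $Y$ is injective, it is one of the solutions just constructed.
\end{proof}

\section{Hyper-K\"ahler components}
Let $P$ be a real projective structure on $\Sigma$ with real curves $\Gamma$. By Theorem~\ref{normal}, $s_P\in\cR^\circ$. Let $\cM_P$ be its connected component in $\cR^\circ$, and put
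\[\cH_P=\{s_{q,t_\Gamma(q)}\mid q\in\cB\}.\]
Our main theorem combines the preceding results.

\begin{theorem}\label{MT}
For every real projective structure $P$ on $\Sigma$, the space $\cM_P$ is a positive definite hyper-K\"ahler manifold of real dimension $12g-12$ which contains $\cH_P$. Moreover:
\begin{enumerate}
\item[(i)] The map $\ev_0$ is a biholomorphism from $\cH_P$ onto the entire Hitchin section, and $Y$ induces a diffeomorphism $\cH_P\to\cP_\Gamma$. If $P$ has Fuchsian monodromy, $\ev_1$ maps $\cH_P$ diffeomorphically onto a component of the space of Fuchsian representations.
\item[(ii)] The submanifold $\cH_P$ is closed, totally geodesic, complex Lagrangian and complete.
\item[(iii)] The set $\cH_P$ is a connected component of the space of all $N$-invariant real holomorphic sections. Different $P$ give different components.
\item[(iv)] Every section in a neighbourhood of the whole of $\cH_P$ gives a solution of the self-duality equations away from a smooth multicurve isotopic to $\Gamma$.
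\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{mat} and reality, $s_{q,t_\Gamma(q)}$ depends continuously on $q$. So $\cH_P\subset\cM_P$ by Theorem~\ref{normal}. This family is a lift of $\sigma$ through the local biholomorphism $\ev_0$, which gives the first claim of (i). The second is Theorem~\ref{exist}. The third follows because, in the Fuchsian case, $\mathrm{Gr}_{\pi\Gamma}X$ has the monodromy of $X$. Part (iv) is Lemma~\ref{near}.

By uniqueness, $t_\Gamma(uq)=t_\Gamma(q)$ for $u\in S^1$. So the circle acts on $\cH_P\cong\cB$ by $q\mapsto u^2q$, and $N$ fixes $\cH_P$ pointwise. Near $\cH_P$ the map $\ev_0$ is an equivariant local diffeomorphism on $\cR$, and the Hitchin section is open in the fixed point set of $N$. Hence $\cH_P$ is open in the space of $N$-invariant real sections. It is closed in $\cR$, since convergence of sections implies convergence of $q$. If $\cH_P=\cH_{P'}$, then $s_P=s_{P'}$. So $P$ and $P'$ have the same monodromy, and $P=P'$. This proves (iii). As a fixed component of an $I$-holomorphic isometry which reverses $J$, the submanifold $\cH_P$ is totally geodesic and complex Lagrangian.

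We next compute the metric on $\cH_P$. A variation of the first matrix in \eqref{mat} has only the lower left entry $\lambda^{-1}\delta q+\lambda\delta T$. The upper right entry of a variation of the second matrix is $\lambda\delta\mu$. Taking the constant term of the Goldman form, we get
\begin{equation}\label{omega}
\omega_I(\delta_1,\delta_2)=C\,\frac i2\int(\delta_1q\,\delta_2\mu-\delta_2q\,\delta_1\mu),
\end{equation}
where $C\neq0$ does not depend on $P$. Recall that $G(\cdot,\cdot)=\omega_I(\cdot,I\cdot)$. At $s_P$ this gives $G(p,p)=C\int|p|^2t_P^2$ for $p\in\cB$. For $P=P_0$ the metric is Hitchin's, so $C>0$, and we normalize $C=1$. The tangent space of $\cM_P$ at $s_P$ is the orthogonal sum of $T\cH_P$ and $J\,T\cH_P$. Thus $G$ is positive definite at $s_P$, and hence on the connected manifold $\cM_P$.

It remains to prove completeness. In the direction $\delta q=iq$ we have $\delta\mu=-i\mu$. As $E_\Gamma=\int q\mu$, formula \eqref{omega} shows that at the point $q$
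\begin{equation}\label{grad}
dE_\Gamma(p)=2G(p,q)\qquad\text{for all }p\in\cB.
\end{equation}
With \eqref{mono} we obtain $|\operatorname{grad}E_\Gamma|^2=2\dot E_\Gamma\leq2\|q\|$. By \eqref{asym}, the function $E_\Gamma^{1/2}$ is proper, and its gradient has norm at most $1$ outside a compact set. So $\cH_P$ is complete.
\end{proof}

Because the metrics are real analytic, their behaviour at infinity can be used to tell the germs apart. Isometries below are only required to commute with the circle actions; they need not preserve the complex structures.

\begin{theorem}\label{NI}
Let $P$ and $P'$ be real projective structures on $\Sigma$ and $\Sigma'$. If the germs $(\cM_P,s_P)$ and $(\cM_{P'},s_{P'})$ are equivariantly isometric, then $\Sigma\cong\Sigma'$. For given $P$, this happens for only finitely many $P'$ on $\Sigma$. If $P\neq P_0$, no invariant neighbourhood of $s_P$ is equivariantly isometric to an open subset of $\cM_{SD}(\Sigma')$, for any $\Sigma'$.
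\end{theorem}
\begin{proof}
An equivariant isometry of the germs preserves the fixed point sets of $N$. So it restricts to an isometry $A$ between neighbourhoods of $0$ in $\cH_P\cong\cB$ and $\cH_{P'}\cong\cB'$, which commutes with multiplication by unit scalars. Its differential at $0$ is therefore complex linear. As the complex structures are parallel, $A$ is holomorphic, and by equivariance it is linear.

By \eqref{grad}, the energies are real analytic and $E_{\Gamma'}\circ A=E_\Gamma$ near $0$. This identity thus holds on all of $\cB$. Now
\[\lim_{r\to\infty}\frac{E_\Gamma(rq)}r=\|q\|,\qquad \lim_{r\to0}\frac{E_\Gamma(rq)}{r^2}=\int|q|^2t_P^2.\]
By the first limit, $A$ is a complex linear isometry for the $L^1$-norms. Royden's theorem \cite{Ro} states that such an isometry exists only if $\Sigma\cong\Sigma'$. The two limits together show that the positive number
\[\kappa(P)=\max_{\|q\|=1}\int|q|^2t_P^2\]
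is an invariant of the germ.

Let $P_n$ be pairwise different real projective structures on $\Sigma$. By Proposition~\ref{loc}, the solutions $(0,t_{P_n})$ do not accumulate in $\cS$. So $\|Q_n\|\to\infty$ by Lemma~\ref{cpt}(a). By Lemma~\ref{cpt}(b) and $|t_{P_n}|\leq t_0$, we get $\kappa(P_n)\to0$ along a subsequence. Hence $\kappa$ takes each value only finitely often.

Finally, $s_P$ is an isolated fixed point of the circle action, because $\sigma(0)$ is one. The isolated fixed points in $\cM_{SD}(\Sigma')$ are the uniformizing solutions for the various spin bundles \cite[\S7]{Hi}, and $\kappa$ does not depend on the spin bundle. An isometry as in the last claim would thus give $\Sigma'\cong\Sigma$ and $\kappa(P)=\kappa(P_0)$. But for $P\neq P_0$ we have $|t_P|\leq t_0$, with strict inequality near the real curves. So $\kappa(P)<\kappa(P_0)$.
\end{proof}

\begin{remark}\label{last}
It is left open in \cite[Remark 4.2]{He} whether different $s_P$ lie in different components of $\cR$. Theorem~\ref{MT}(iii) settles this among $N$-invariant sections, and Theorem~\ref{NI} distinguishes the germs up to finite ambiguity. Neither result excludes a path from $\cH_P$ to $\cH_{P'}$ through sections which are not $N$-invariant. We also make no claim that $\cM_P$ itself is complete.
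\end{remark}

The energy functional of \cite{BeHR} is a moment map for the circle action \cite{BBHR}. By \eqref{grad}, its restriction to $\cH_P$ is a non-constant affine function of $E_\Gamma$, so it is proper by \eqref{asym}. The twistor lines through the Hitchin section form $\cH_{P_0}$. Hence real sections of unbounded energy which are not twistor lines, obtained in \cite{HSW} for special Riemann surfaces, exist on every $\Sigma$ and in every $\cM_P$ with $P\neq P_0$.

\end{document}
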